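\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TRUE}{\mathsf{TRUE}}
\newcommand{\FALSE}{\mathsf{FALSE}}

\title{The Threshold for One-Shot Learning in $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a $k$-SAT formula in which no variable occurs more than $d$ times. We observe one satisfying assignment, drawn with probability proportional to $e^{\beta m}$, where $m$ is its number of true variables, and we wish to estimate $\beta\in[-B,B]$. Galanis, Goldberg and Zhang (ICALP 2025) proved that this is possible for $d\lesssim(1+e^{-B})^{k/2}$. By analogy with sampling, they conjectured that this is the order of the threshold.

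We disprove the conjecture and show that, for every fixed $B>0$, the threshold is
\[
(1+e^{-B})^{k}\,e^{\Theta(\sqrt k)}.
\]
Below it a linear-time estimator achieves error $O(n^{-1/2})$ on $n$ variables, and above it no consistent estimator exists. We also obtain sharp answers at both ends of the parameter range. For $B\le 1/(10\sqrt k)$ the threshold is $(2/e+o(1))2^k/k$, which is asymptotically the satisfiability threshold. For $B>\ln(k-1)$ it is exactly $k$.
\end{abstract}

\section{Introduction}

In one-shot learning, a parameter of a high-dimensional distribution has to be recovered from a single sample. Chatterjee~\cite{Cha07} showed that the maximum pseudo-likelihood estimator does this for a broad class of Ising models, and his approach has since been applied to many other Markov random fields \cite{BM18,DDDK21,BR21}.

Hard constraints can make the task impossible. Galanis, Kalavasis and Kandiros~\cite{GKK24} demonstrated this for weighted $k$-SAT with maximum degree $d$. For parameters in $[-B,B]$, they gave an estimator when $d\lesssim(1+e^{-B})^{k/6.45}$, and they showed that none exists when $d\ge(k+1)2^{k-1}$. They left open whether the satisfiability threshold, which has order $2^k/k$, is also the threshold for learning. Galanis, Goldberg and Zhang~\cite{GGZ25} raised the exponent in the positive result to $k/2$ and gave impossibility results far below $2^k/k$ for large $B$. They conjectured that the threshold has order $(1+e^{-B})^{k/2}$, in line with the threshold for approximate sampling.

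We show that the correct exponent is $k$, and we determine the order of the next term as well. For fixed $B$, learning remains possible a factor $e^{\Theta(\sqrt k)}$ beyond the range in which the Lov\'asz local lemma applies to the underlying product distribution, and no further. The satisfiability threshold governs learning when $B$ is at most a small multiple of $k^{-1/2}$, and ceases to do so when $B$ is a large multiple of $k^{-1/2}$.

\subsection{Definitions and Main Results}

Let $\Phi_{n,k,d}$ be the class of CNF formulas on $n$ variables in which every clause has exactly $k$ distinct variables and every variable lies in at most $d$ clauses. Write $\Omega(\Phi)$ for the set of satisfying assignments, or \emph{solutions}, of $\Phi$, and $m(\sigma)$ for the number of $\TRUE$ variables of an assignment $\sigma$. For satisfiable $\Phi$ and real $\beta$, the weighted $k$-SAT model is the distribution
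\[
\Pr\nolimits_{\Phi,\beta}[\sigma]=\frac{e^{\beta m(\sigma)}}{\sum_{\tau\in\Omega(\Phi)}e^{\beta m(\tau)}},\qquad \sigma\in\Omega(\Phi).
\]
The learner is given $\Phi$, a bound $B>0$ and one sample $\sigma\sim\Pr_{\Phi,\beta^*}$, where $|\beta^*|\le B$. We say that \emph{learning is possible} for $(k,d,B)$ if there is an estimator $\hat\beta$ such that, for each $t>0$, the probability of $|\hat\beta-\beta^*|\ge t$ tends to $0$ as $n\to\infty$, uniformly over satisfiable $\Phi\in\Phi_{n,k,d}$ and $|\beta^*|\le B$. The \emph{threshold} $d^*(k,B)$ is the least $d$ for which learning is not possible. Our bounds are expressed in terms of
\[
\Lambda(\beta):=k\ln\big(1+e^{-|\beta|}\big).
\]

We begin with the algorithmic result.

\begin{theorem}\label{thm:algo}
Let $B>0$, let $k\ge3$ and $d\ge1$ be integers, and put $\Lambda=\Lambda(B)$. Suppose that one of the following holds:
\begin{enumerate}
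\item[(a)] $d<k$;
\item[(b)] $edk\le e^{\Lambda}=(1+e^{-B})^k$;
\item[(c)] $k\ge50$ and $e(1+dk/2)\le\min\big\{2^k,\ e^{\Lambda+\sqrt\Lambda/10}\big\}$.
\end{enumerate}
Then there is an estimator $\hat\beta$, computable in time linear in the size of the input, such that for every satisfiable $\Phi\in\Phi_{n,k,d}$, every $|\beta^*|\le B$ and every $t>0$,
\[
\Pr\nolimits_{\Phi,\beta^*}\big[|\hat\beta-\beta^*|\ge t\big]\le 2e^{-\gamma t^2n}+e^{-n/(20k)},
\qquad\text{where }\gamma=\frac{e^{-2B}}{800dk^3}.
\]
\end{theorem}

Thus the error is $O(n^{-1/2})$ with any prescribed probability below one. The best previous condition was $d\le e^{-3}k^{-1/2}(1+e^{-B})^{k/2}$ \cite[Theorem~1.1]{GGZ25}. It implies (b) for all $k$ and $B$, and (b) already contradicts the conjectured threshold. Condition (c) gains a further factor $e^{\Omega(\sqrt k)}$ for fixed $B$. The next theorem shows that this gain has the right order.

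\begin{theorem}\label{thm:impossible}
There is an absolute constant $C$ with the following property. Let $k\ge C$ and $\beta^*\in\mathbb R$, put $\Lambda=\Lambda(\beta^*)$, and suppose that
\begin{equation}\label{eq:imp}
d\ge k^{C}\exp\Big(\Lambda+C\sqrt{(1+|\beta^*|)\Lambda}\Big).
\end{equation}
Then for all large $n$ there are a satisfiable $\Phi\in\Phi_{n,k,d}$ and a distribution $\pi$ such that $\Pr_{\Phi,\beta}$ is within total variation distance $e^{-\Omega(n)}$ of $\pi$ for every $\beta$ with $|\beta-\beta^*|\le k^{-2}$.
\end{theorem}

In particular, even exponentially many samples do not distinguish the parameters in this interval. The corresponding condition in \cite[Theorem~1.2]{GGZ25} is $d\ge k^3(1-e^{1-|\beta^*|})^{-k/2}$, and it requires $|\beta^*|>1$. Since $(1-e^{1-\beta})^{-1/2}>1+e^{-\beta}$ for $\beta>1$, condition~\eqref{eq:imp} is weaker by a factor exponential in $k$ for each fixed $\beta^*$.

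For large parameters, \cite[Theorem~1.3]{GGZ25} gives impossibility when $|\beta^*|\ge k\ln2$ and $d\ge k^2/2$. Both requirements can be lowered.

\begin{theorem}\label{thm:large}
Let $k\ge3$ and $\beta_0>\ln(k-1)$. For every $n\ge k$ there is a formula $\Phi\in\Phi_{n,k,k}$ such that the all-$\TRUE$ assignment has probability $1-e^{-\Omega(n)}$ under $\Pr_{\Phi,\beta}$, uniformly over $\beta\ge\beta_0$.
\end{theorem}

Together these theorems locate the threshold.

\begin{corollary}\label{cor:threshold}
\begin{enumerate}
\item[(i)] For every fixed $B>0$, as $k\to\infty$, we have $d^*(k,B)=(1+e^{-B})^k\,e^{\Theta(\sqrt k)}$.
\item[(ii)] For $0<B\le1/(10\sqrt k)$, we have $d^*(k,B)=\big(2/e+O(k^{-1/2})\big)\,2^k/k$.
\item[(iii)] For $k\ge3$ and $B>\ln(k-1)$, we have $d^*(k,B)=k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\Lambda=\Lambda(B)$. Learning is impossible if two fixed parameters in $[-B,B]$ give distributions whose total variation distance tends to $0$. So Theorem~\ref{thm:algo}(c) and Theorem~\ref{thm:impossible}, applied with $\beta^*=B$, show that for all large $k$ and all $B>0$,
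\begin{equation}\label{eq:uniform}
\frac1{ek}\min\big\{2^k,\ e^{\Lambda+\sqrt\Lambda/10}\big\}<d^*(k,B)\le\Big\lceil k^Ce^{\Lambda+C\sqrt{(1+B)\Lambda}}\Big\rceil .
\end{equation}
For fixed $B$ we have $\Lambda=\Theta(k)$, and the minimum is its second term when $k$ is large. This gives (i).

For (ii), the inequality $1+e^{-B}\ge2e^{-B/2}$ gives $\Lambda\ge k\ln2-\sqrt k/20\ge k/4$. Hence $\Lambda+\sqrt\Lambda/10\ge k\ln 2$, and (c) reduces to $e(1+dk/2)\le2^k$. This is the lower bound. For the upper bound, let $f(k)$ be the largest $d$ such that all $k$-SAT formulas of degree at most $d$ are satisfiable. Gebauer, Szab\'o and Tardos~\cite[Theorem~1.1]{GST16} proved that $f(k)=(2/e+O(k^{-1/2}))2^k/k$. Matthews and Paturi~\cite{MP10} proved that some $k$-SAT formula of degree at most $f(k)+2$ has exactly one solution. For disjoint copies of that formula, the sample does not depend on $\beta$.

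Part (iii) follows from Theorem~\ref{thm:algo}(a) and Theorem~\ref{thm:large}.
\end{proof}

\begin{remark}
The range in (ii) is optimal up to a constant factor. Indeed, $\Lambda(B)\le k\ln2-kB/4$ for $B\le1$, so \eqref{eq:uniform} gives $d^*(k,B)\le2^ke^{-\sqrt k}$ once $B$ is a sufficiently large multiple of $k^{-1/2}$. We do not determine the constant in the $\Theta(\sqrt k)$ of (i). When $B$ grows with $k$, the second-order terms in \eqref{eq:uniform} differ by a factor of order $\sqrt B$, and we leave this gap open too.
\end{remark}

\subsection{Proof overview}

Let $\mu_\beta$ be the product distribution which, conditioned on $\Omega(\Phi)$, gives $\Pr_{\Phi,\beta}$. For this overview, fix $\beta>0$.

As in \cite{GKK24,GGZ25}, the estimator succeeds if the sample has linearly many variables that can be flipped without violating the formula. Those papers find such variables by estimating the probabilities of events around them. We instead compare two global quantities. By the satisfiability coding lemma, the solutions with few flippable variables have total $\mu_\beta$-probability $e^{-\Omega(n/k)}$. So it is enough to show that $\mu_\beta(\Omega(\Phi))\ge e^{-cn/k}$ for a small constant $c$. Where the local lemma applies, it gives the much better bound $e^{-O(n/k^2)}$. We spend the difference on moving the bias of each variable by $\delta$ towards $1/2$. This costs a factor $e^{-O(\delta^2n)}$, and it multiplies the degree that the local lemma tolerates by $e^{\Theta(\delta k)}$. We can afford $\delta$ of order $k^{-1/2}$.

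The impossibility result shows that this trade-off is tight. The sample depends on $\beta$ only through $m(\sigma)$, so we want $m(\sigma)$ to be constant with high probability. We build a formula with two kinds of solutions. Those of the first kind all have the same value of $m$, and their total $\mu_\beta$-probability is $e^{-O(n/k)}$. In those of the second kind, the density of $\FALSE$ variables exceeds its mean by $\delta$, which has probability $e^{-\Omega(\delta^2n)}$. Enforcing this dichotomy takes degree about $e^{\Lambda+O(\delta k)}$. The first kind dominates when $\delta$ is a large multiple of $k^{-1/2}$.

\subsection{Related work}

\noindent\textbf{Estimation and sampling under hard constraints.}
The closest works are \cite{GKK24,GGZ25}. We use their estimator and their reduction to flippable variables. Propagating a constraint around a cycle, as we do in Section~\ref{sec:imp}, is an idea from \cite{GGZ25}. Chauhan and Panageas study one-shot learning for Ising models truncated by a $k$-SAT formula~\cite{CP25}, and learning of truncated product distributions from many samples~\cite{CP26}. Approximately counting and sampling uniform solutions is now known to be tractable for $d$ up to $2^{k/2}/\mathrm{poly}(k)$ \cite{LWYZZ26,Ach26}, and it is NP-hard beyond a constant multiple of $2^{k/2}$ \cite{BGGGS19}. Our results therefore separate learning from sampling.

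\medskip
\noindent\textbf{Tools from satisfiability and circuit complexity.}
The satisfiability coding lemma is due to Paturi, Pudl\'ak and Zane~\cite{PPZ99}. Hirahara~\cite{Hir17} combined it with Schuler's width reduction~\cite{Sch05}, and Lemma~\ref{lem:coding} is a version of that combination for biased distributions and bounded clause density. The way we adjust biases to the signs of occurrences follows \cite{GST16}. The test that fixes the number of $\FALSE$ variables in Lemma~\ref{lem:gadget} comes from the recent depth-three circuits for Majority of Lecomte and Ramakrishnan~\cite{LR26}. We adapt it to a biased distribution.

\subsection{$k$-SAT Notation}

Under $\mu_\beta$, the variables are independent and each is $\TRUE$ with probability $q(\beta)=e^\beta/(1+e^\beta)$. Thus $\Pr_{\Phi,\beta}=\mu_\beta(\,\cdot\mid\Omega(\Phi))$. Negating every literal exchanges $\beta$ and $-\beta$. For $\beta\ge0$ we have $q(\beta)^k=e^{-\Lambda(\beta)}$ and
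\begin{equation}\label{eq:basic}
k(1-q(\beta))\le\Lambda(\beta)\le ke^{-\beta}.
\end{equation}
A formula in $\Phi_{n,k,d}$ has at most $dn/k$ clauses. In auxiliary CNF formulas we allow clauses of any length.

A variable is \emph{flippable} in a solution $\sigma$ of $\Psi$ if changing its value alone gives another solution. Otherwise it is \emph{blocked}, which means that it supplies the only true literal of some clause. We write $b_\Psi(\sigma)$ for the number of blocked variables. The constants in $e^{-\Omega(n)}$ may depend on all parameters other than $n$.

\section{Learning from flippable variables: the proof of Theorem~\ref{thm:algo}}

Section~\ref{sec:est} describes the estimator, and Section~\ref{sec:cons} reduces its analysis to a lower bound on the number of flippable variables. That bound is proved in Sections~\ref{sec:coding} and~\ref{sec:flip}.

\subsection{The maximum pseudo-likelihood estimator}\label{sec:est}

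Let $T$ and $F$ be the numbers of flippable variables that are $\TRUE$ and $\FALSE$, respectively, in the sample. Given all the other values, a blocked variable is determined and a flippable one is $\TRUE$ with probability $q(\beta)$. So Besag's pseudo-likelihood~\cite{Bes74} equals $q(\beta)^T(1-q(\beta))^F$. Its maximiser over $[-B,B]$ is the point $\hat\beta$ of that interval closest to $\ln(T/F)$. If $T=F=0$ we put $\hat\beta=0$. One pass through the clauses finds the blocked variables, and hence $T$ and $F$.

\subsection{Consistency of the estimator}\label{sec:cons}

The first lemma holds for all degrees. Its proof uses the colouring method of Janson~\cite{Jan04}.

\begin{lemma}\label{lem:conc}
Let $\Phi\in\Phi_{n,k,d}$ be satisfiable, let $\sigma\sim\Pr_{\Phi,\beta}$, and put $X=T-q(\beta)(T+F)$. Then $\Pr[|X|\ge u]\le2\exp(-2u^2/(dkn))$ for all $u>0$.
\end{lemma}

\begin{proof}
A variable shares a clause with fewer than $dk$ others. So we can partition the variables into $dk$ classes such that no clause meets a class twice. Let $X_I$ be the contribution of a class $I$ to $X$. Condition on the values outside $I$. This determines which variables of $I$ are flippable, and those variables are independently $\TRUE$ with probability $q(\beta)$. Hoeffding's lemma gives $\E e^{\theta X_I}\le e^{\theta^2|I|/8}$ for all real $\theta$. By H\"older's inequality,
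\[
\E e^{\theta X}\le\prod_I\big(\E e^{dk\theta X_I}\big)^{1/(dk)}\le e^{\theta^2dkn/8}.
\]
Now apply Markov's inequality with $\theta=\pm4u/(dkn)$.
\end{proof}

The main step is the following.

\begin{lemma}\label{lem:flip}
Let $\beta\in\mathbb R$ and $d\ge k\ge3$. Suppose that (b) or (c) holds with $\Lambda=\Lambda(\beta)$. Then for every $\Phi\in\Phi_{n,k,d}$,
\[
\Pr\nolimits_{\Phi,\beta}\big[b_\Phi(\sigma)\ge0.9n\big]\le e^{-n/(20k)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
If $d<k$, there are at most $n-n/k$ clauses. Each blocks at most one variable, so $T+F\ge n/k$ for every solution. If $d\ge k$, then Lemma~\ref{lem:flip} applies to $\beta^*$, because $\Lambda(\beta^*)\ge\Lambda(B)$. In both cases, $T+F\ge n/(10k)$ except with probability $e^{-n/(20k)}$.

On that event, $q(\hat\beta)$ is the point of $[q(-B),q(B)]$ closest to $T/(T+F)$. Since $q'\ge e^{-B}/4$ on $[-B,B]$,
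\[
|\hat\beta-\beta^*|\le4e^B\Big|\frac{T}{T+F}-q(\beta^*)\Big|\le\frac{40ke^B|X|}{n}.
\]
The theorem follows from Lemma~\ref{lem:conc} with $u=te^{-B}n/(40k)$.
\end{proof}

\subsection{A coding lemma for biased assignments}\label{sec:coding}

\begin{lemma}\label{lem:coding}
Let $\Psi$ be a CNF formula with at most $M$ clauses, let $w\ge2$ be an integer, and let $\beta\ge0$ and $\lambda=e^{-\beta}$. Then
\[
\sum_{\sigma\in\Omega(\Psi)}\mu_\beta(\sigma)\,2^{\lambda b_\Psi(\sigma)/w}\le\big(1-2^{1-w}\big)^{-M}.
\]
\end{lemma}

\begin{proof}
Put $\theta=(1-2^{1-w})^{-1}$. For a formula $\Psi$ on $n$ variables, define
\[
G(\Psi)=2^{-n}\sum_{\sigma\in\Omega(\Psi)}2^{b_\Psi(\sigma)/w}.
\]
Call a clause \emph{long} if it has more than $w$ literals. We first show, by induction on $n+M$, that $G(\Psi)\le\theta^M$ whenever $\Psi$ has at most $M$ long clauses.

Suppose that there is no long clause. We repeat the argument of \cite{PPZ99}. Assign the variables in a uniformly random order. If the current variable lies in a clause whose other literals are already false, it is \emph{forced} to satisfy the first such clause. Otherwise its value is a fair coin toss. For a given order, a solution $\sigma$ is produced with probability $2^{\phi-n}$, where $\phi$ counts the forced steps of the run that produces $\sigma$. A blocked variable is forced if it comes last in a clause that blocks it, which has probability at least $1/w$. By Jensen's inequality, $\sigma$ is produced with probability at least $2^{b_\Psi(\sigma)/w-n}$. Hence $G(\Psi)\le1$.

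Otherwise, take a long clause $c$ and let $c'$ consist of $w$ of its literals. Let $\Psi_1$ be $\Psi$ with $c$ replaced by $c'$. Let $\Psi_2$ be the formula on $n-w$ variables obtained from $\Psi$ by making all literals of $c'$ false. The solutions of $\Psi$ that satisfy $c'$ are the solutions of $\Psi_1$, and for them $b_\Psi\le b_{\Psi_1}$. The remaining solutions correspond to those of $\Psi_2$, and for them $b_\Psi\le b_{\Psi_2}+w$. Therefore
\[
G(\Psi)\le G(\Psi_1)+2^{1-w}G(\Psi_2)\le\theta^{M-1}+2^{1-w}\theta^M=\theta^M,
\]
which completes the induction.

Now generate $\sigma\sim\mu_\beta$ in two stages. First put each variable into a set $S$ independently with probability $2\lambda/(1+\lambda)$. Then assign the variables of $S$ uniformly and set all others to $\TRUE$. Let $b_S(\sigma)$ count the blocked variables in $S$, and let $\mathbf 1_\Omega$ indicate that $\sigma$ is a solution. For fixed $S$, setting the variables outside $S$ to $\TRUE$ leaves a formula with at most $M$ clauses, in which the blocked variables of $S$ remain blocked. Hence
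\[
\E\big[\mathbf 1_\Omega\,2^{b_S(\sigma)/w}\big]\le\theta^M.
\]
Given $\sigma$, a $\FALSE$ variable lies in $S$ with probability $1$, and a $\TRUE$ variable lies in $S$ with probability $\lambda$. So $\E[b_S(\sigma)\mid\sigma]\ge\lambda b_\Psi(\sigma)$ for each solution $\sigma$, and Jensen's inequality finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flip}: the local lemma with a shifted bias}\label{sec:flip}

We use the lopsided local lemma in its standard form for CNF formulas.

\begin{lemma}[\cite{ES91}; see also \cite{GST16}]\label{lem:LLL}
Let $\Psi$ be a CNF formula with at most $M$ clauses, let $\mu$ be a product distribution on its variables, and let $\xi\in(0,1)$. For a clause $c$, let $N_c$ be the number of clauses that contain the negation of a literal of $c$. If $\mu(c\text{ is violated})\le\xi(1-\xi)^{N_c}$ for every $c$, then $\mu(\Omega(\Psi))\ge(1-\xi)^M$.
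\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flip}]
By symmetry we may assume $\beta\ge0$. Write $\lambda=e^{-\beta}$, $q=q(\beta)$, $\Omega=\Omega(\Phi)$ and $D=e(1+dk/2)$. We claim that
\begin{equation}\label{eq:claim}
\ln(2D)\le1.14\,\Lambda
\qquad\text{and}\qquad
\mu_\beta(\Omega)\ge\exp\Big(-\frac{0.32\,n}{k}+\frac{1.5\,n}{k^2}\Big).
\end{equation}

Assume this for the moment, and apply Lemma~\ref{lem:coding} with $w=\lceil\log_2D\rceil$. By \eqref{eq:basic} and \eqref{eq:claim},
\[
\frac{\lambda\ln2}{w}\ge\frac{\Lambda}{k}\cdot\frac{(\ln2)^2}{\ln(2D)}\ge\frac{0.42}{k}.
\]
Since $D-2\ge edk/2$, we also have
\[
\big(1-2^{1-w}\big)^{-dn/k}\le\exp\Big(\frac{dn}{k}\cdot\frac{2}{D-2}\Big)\le e^{1.5n/k^2}.
\]
So the solutions with $b_\Phi(\sigma)\ge0.9n$ have $\mu_\beta$-probability at most $\exp(-0.378n/k+1.5n/k^2)$. Dividing by $\mu_\beta(\Omega)$ gives at most $e^{-0.058n/k}$, as required. It remains to prove \eqref{eq:claim}.

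\medskip\noindent\emph{Case (b).}
Here $ek^2\le edk\le e^\Lambda\le2^k$, so $k\ge8$ and $\Lambda\ge5.15$. Since $D\le edk$, we get $\ln(2D)\le\Lambda+\ln2\le1.14\Lambda$. Take $\xi=1/(dk)$. Every clause has $N_c\le dk-1$, and it is violated under $\mu_\beta$ with probability at most
\[
q^k\le\xi/e\le\xi(1-\xi)^{dk-1}.
\]
Lemma~\ref{lem:LLL} gives $\mu_\beta(\Omega)\ge(1-\xi)^{dn/k}\ge e^{-1.02n/k^2}$. This implies \eqref{eq:claim}, because $2.52/k\le0.32$.

\medskip\noindent\emph{Case (c).}
Put $s=\sqrt\Lambda/10$. Since $d\ge k\ge50$, we have $\Lambda+s\ge\ln D\ge8.13$. Hence $\Lambda\ge7.8$ and $\ln(2D)\le\Lambda+s+\ln2\le1.14\Lambda$.

Let $p=\min\{q,D^{-1/k}\}$. Condition (c) gives $p\ge1/2$ and $qe^{-s/k}\le p\le q$. For a literal $l$, let $d_l$ be the number of clauses containing $l$. For a variable $v$, put
\[
z_v=\exp\Big(\frac1k-\frac{2d_v}{dk}\Big)\in[e^{-1/k},e^{1/k}],\qquad p_v=pz_v .
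\]
Then $p_v\le(e/D)^{1/k}<1$. Let $\mu'$ be the product distribution in which $v$ is $\TRUE$ with probability $p_v$. We check that every literal $l$ satisfies
\begin{equation}\label{eq:literal}
\mu'(l\text{ is false})\le p\exp\Big(\frac1k-\frac{2d_{\neg l}}{dk}\Big).
\end{equation}
For $l=\neg v$ this is an equality. For $l=v$, we have $1-pz_v\le p/z_v$ because $p(z_v+1/z_v)\ge2p\ge1$, and \eqref{eq:literal} then follows from $d_v\le d-d_{\neg v}$.

Take $\xi=e/D=1/(1+dk/2)$, so that $1-\xi\ge e^{-2/(dk)}$. By \eqref{eq:literal}, a clause $c$ is violated under $\mu'$ with probability at most
\[
ep^k\,e^{-2N_c/(dk)}\le\xi(1-\xi)^{N_c}.
\]
Lemma~\ref{lem:LLL} gives $\mu'(\Omega)\ge e^{-2n/k^2}$.

We now return to $\mu_\beta$. By the Cauchy--Schwarz inequality,
\[
\mu'(\Omega)^2\le\mu_\beta(\Omega)\sum_\sigma\frac{\mu'(\sigma)^2}{\mu_\beta(\sigma)}
=\mu_\beta(\Omega)\prod_v\Big(1+\frac{(p_v/q-1)^2}{\lambda}\Big).
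\]
We have $e^{-(s+1)/k}\le p_v/q\le e^{1/k}$ and $s\ge1/k$, so $|p_v/q-1|\le(s+1)/k$. Using $k\lambda\ge\Lambda\ge7.8$, we obtain
\[
\frac{(p_v/q-1)^2}{\lambda}\le\frac{(s+1)^2}{k\Lambda}=\frac{(0.1+\Lambda^{-1/2})^2}{k}\le\frac{0.21}{k}.
\]
Thus $\mu_\beta(\Omega)\ge\exp(-0.21n/k-4n/k^2)$. This implies \eqref{eq:claim}, because $5.5/k\le0.11$.
\end{proof}

\section{Impossibility of learning: proofs of Theorems~\ref{thm:impossible} and~\ref{thm:large}}\label{sec:imp}

We start with large $\beta$, where a single cycle of implications is enough.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Index the variables by $\mathbb Z_n$ and let
\[
\Phi=\bigwedge_{i\in\mathbb Z_n}\big(v_i\vee\neg v_{i+1}\vee\dots\vee\neg v_{i+k-1}\big).
\]
Every variable lies in $k$ clauses, and the all-$\TRUE$ assignment is a solution. In any other solution, the cyclic gaps between consecutive $\FALSE$ variables lie in $\{1,\dots,k-1\}$. Such a solution has $r\ge n/(k-1)$ $\FALSE$ variables, and for each $r$ there are at most $n(k-1)^r$ of them. For $\beta\ge\beta_0$, their total weight relative to the all-$\TRUE$ assignment is at most
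\[
n\sum_{r\ge n/(k-1)}\big((k-1)e^{-\beta_0}\big)^r=e^{-\Omega(n)}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:large} and its mirror image give Theorem~\ref{thm:impossible} when $|\beta^*|>\ln k$, since $\ln k-k^{-2}>\ln(k-1)$. By symmetry, we assume from now on that $0\le\beta^*\le\ln k$. We also assume that $k$ exceeds a sufficiently large absolute constant. Put
\[
\mu=\mu_{\beta^*},\qquad x=1-q(\beta^*)\le\tfrac12,\qquad \Lambda=\Lambda(\beta^*),\qquad
\ell=\Big\lfloor\frac{k}{2+3\beta^*}\Big\rfloor,\qquad L=\ell(\ell-1).
\]
Then $k/(4\ln k)\le\ell\le k/2$, so $L-k\ge\ell^2/2$ and $L+k\le k^2$. Since $e^{-\beta}(2+3\beta)<2.2$ for all $\beta\ge0$, \eqref{eq:basic} gives
\begin{equation}\label{eq:ell}
kx\le\Lambda\le2.2(\ell+1)\le3\ell-2.
\end{equation}

The first gadget fixes the number of $\FALSE$ variables among $L$ variables, at a cost of only $e^{-O(\sqrt L)}$ in probability. It uses the distinct-residues test of \cite{LR26}.

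\begin{lemma}\label{lem:gadget}
There is a CNF formula $\Psi$ on $L$ variables, with at most $k^2e^\Lambda$ clauses of length at most $k$, such that $\mu(\Omega(\Psi))\ge e^{-5\ell}$ and all solutions of $\Psi$ have the same number of $\FALSE$ variables.
\end{lemma}

\begin{proof}
Arrange the variables in an array with $\ell$ rows and $\ell-1$ columns. A \emph{line} is a row or a column. Put $a=\lfloor3x\ell/2\rfloor<\ell$, and call an assignment \emph{sparse} if every line has at most $a$ $\FALSE$ entries. By Markov's inequality, each line meets this requirement with probability at least $1/3$. These events are all increasing in the set of $\TRUE$ variables. So by Harris's inequality, an assignment is sparse with probability at least $3^{-(2\ell-1)}$.

Give each row a shift in $\mathbb Z_\ell$ and each column a shift in $\mathbb Z_{\ell-1}$. The \emph{label} of a line is its shift plus its number of $\FALSE$ entries, computed in the same group. An assignment \emph{passes} if the row labels are pairwise distinct and the column labels are pairwise distinct. If the shifts are independent and uniform, then any fixed assignment passes with probability
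\[
\frac{\ell!}{\ell^\ell}\cdot\frac{(\ell-1)!}{(\ell-1)^{\ell-1}}\ge e^{-(2\ell-1)}.
\]
So we can fix shifts for which the set $W$ of sparse passing assignments has
\[
\mu(W)\ge(3e)^{-(2\ell-1)}\ge e^{-5\ell}.
\]

In a passing assignment, the row labels run through all of $\mathbb Z_\ell$. Summing them determines the total number of $\FALSE$ entries modulo $\ell$. The columns likewise determine it modulo $\ell-1$, so it is determined modulo $L$. In a sparse assignment this number is less than $L$. It is therefore constant on $W$.

It remains to write $W$ as the solution set of a formula. For every set of $a+1$ variables in a line, take the clause saying that one of them is $\TRUE$. For every pair of parallel lines, and every assignment to them that has at most $2a$ $\FALSE$ entries and gives them equal labels, take the clause excluding that assignment. These clauses have length at most $2\ell\le k$, and their solution set is $W$. To count them, note that $2a\le3\ell\Lambda/k$ by \eqref{eq:ell}, so
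\[
\sum_{i\le2a}\binom{2\ell}{i}\le e^{2a\beta^*}\big(1+e^{-\beta^*}\big)^{2\ell}\le e^{(3\beta^*+2)\ell\Lambda/k}\le e^\Lambda .
\]
There are at most $2\ell\binom{\ell}{a+1}\le2\ell^2e^\Lambda$ clauses of the first type and at most $\ell^2e^\Lambda$ of the second. Finally, $3\ell^2\le k^2$.
\end{proof}

Put
\[
h=xL+4\sqrt{xL\ell}+8\ell .
\]
Call an assignment to $L$ variables \emph{light} if it has at most $h$ $\FALSE$ entries, and \emph{heavy} otherwise. By Bernstein's inequality, a binomial variable with mean $\nu$ exceeds $\nu+\sqrt{2\nu u}+u$ with probability at most $e^{-u}$. Taking $u=8\ell$ gives
\begin{equation}\label{eq:heavy}
\mu(\text{heavy})\le e^{-8\ell}.
\end{equation}
The solutions of $\Psi$ are all light or all heavy, and they have probability at least $e^{-5\ell}$. So they are all light.

The second gadget lets clauses of length $k$ detect light assignments. It is responsible for the size of the degree.

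\begin{lemma}\label{lem:cover}
There is a family $\mathcal A$ of $(k-1)$-subsets of $\{1,\dots,L\}$ such that every light assignment is entirely $\TRUE$ on some member of $\mathcal A$, and
\[
|\mathcal A|\le k^2\exp\Big(\Lambda+66k/\ell+24\sqrt{\Lambda k/\ell}\Big).
\]
\end{lemma}

\begin{proof}
Let $y=h/(L-k)$. By \eqref{eq:ell} and $L-k\ge\ell^2/2$,
\[
y-x=\frac{xk+4\sqrt{xL\ell}+8\ell}{L-k}\le\frac{22}{\ell}+8\sqrt{\frac{x}{\ell}}.
\]
In particular, $y\le2/3$. A fixed light assignment is entirely $\TRUE$ on a uniformly random $(k-1)$-set with probability at least
\[
\prod_{i=0}^{k-2}\Big(1-\frac{h}{L-i}\Big)\ge(1-y)^k.
\]
Choose $\lceil L(1-y)^{-k}\rceil$ such sets independently. The probability that they fail for some light assignment is at most $2^Le^{-L}<1$, so a suitable family of at most this size exists. Finally,
\[
(1-y)^{-k}=e^\Lambda\Big(1+\frac{y-x}{1-y}\Big)^k\le e^{\Lambda+3k(y-x)},
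\]
and $k(y-x)\le22k/\ell+8\sqrt{\Lambda k/\ell}$ because $kx\le\Lambda$.
\end{proof}

We now place copies of the two gadgets around a cycle.

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
Write $n=N(L+k)+r$ with $0\le r<L+k$. For each $i\in\mathbb Z_N$, take a \emph{block} $V_i$ of $L$ variables, identified with $\{1,\dots,L\}$, and a set $G_i$ of $k$ \emph{guard} variables. The other $r$ variables are \emph{spare}. The formula $\Phi$ has three types of clauses.
\begin{enumerate}
\item For each $i$, take a copy of $\Psi$ on $V_i$, and pad each of its clauses to length $k$ with negated guards from $G_i$.
\item For each $i$, each $g\in G_{i+1}$ and each $A\in\mathcal A$, viewed as a subset of $V_i$, take the clause $g\vee\bigvee_{v\in A}\neg v$.
\item For each spare variable $v$, take the clause consisting of $v$ and $k-1$ negated guards from $G_0$.
\end{enumerate}
Every clause has $k$ distinct variables. Every variable lies in at most $k^2e^\Lambda+k|\mathcal A|+k^2$ clauses. Since $k/\ell=O(1+\beta^*)=O(\ln k)$, Lemma~\ref{lem:cover} shows that this is at most the right-hand side of \eqref{eq:imp} for a suitable absolute constant $C$. Hence $\Phi\in\Phi_{n,k,d}$.

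Let $\Omega_0$ be the set of assignments in which every block satisfies $\Psi$ and all guards and spare variables are $\TRUE$. These assignments are solutions of $\Phi$, and $m(\sigma)$ is constant on $\Omega_0$ by Lemma~\ref{lem:gadget}. Let $\Omega_1=\Omega(\Phi)\setminus\Omega_0$.

We claim that in every $\sigma\in\Omega_1$ all blocks are heavy. Suppose that a solution is light on $V_i$. Then some $A\in\mathcal A$ is entirely $\TRUE$ in $V_i$, so the clauses of type~2 make all of $G_{i+1}$ $\TRUE$. The clauses of type~1 then force $V_{i+1}$ to satisfy $\Psi$, and so $V_{i+1}$ is light too. Going around the cycle, we find that all guards are $\TRUE$ and all blocks satisfy $\Psi$. The clauses of type~3 make the spare variables $\TRUE$. So the solution lies in $\Omega_0$, which proves the claim.

Under $\mu$, a set of $k$ guards is entirely $\TRUE$ with probability $e^{-\Lambda}$. By Lemma~\ref{lem:gadget}, \eqref{eq:heavy} and \eqref{eq:ell},
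\[
\frac{\mu(\Omega_1)}{\mu(\Omega_0)}\le\frac{e^{-8\ell N}}{e^{-(5\ell+\Lambda)N}\,2^{-r}}\le2^{k^2}e^{-2N}.
\]
Now let $|\beta-\beta^*|\le k^{-2}$. Replacing $\beta^*$ by $\beta$ changes the ratio of the weights of any two assignments by a factor of at most $e^{n/k^2}\le e^{N+1}$. Therefore
\[
\Pr\nolimits_{\Phi,\beta}[\Omega_1]\le\frac{\mu_\beta(\Omega_1)}{\mu_\beta(\Omega_0)}\le2^{k^2}e^{1-N}=e^{-\Omega(n)}.
\]
Conditioned on $\Omega_0$, the distribution $\Pr_{\Phi,\beta}$ is uniform for every $\beta$. We take $\pi$ to be the uniform distribution on $\Omega_0$.
\end{proof}

\begin{remark}
We have not used \cite[Theorem~1.2]{GGZ25}. Its proof in the arXiv version rests on Lemma~3.4 there. That lemma asserts the existence of formulas of degree $\lceil k^3(1-1/b)^{-k/2}\rceil$ in which every solution other than the all-$\TRUE$ one has at least $n/b$ $\FALSE$ variables. For large $k$ this conflicts with the local lemma. Take $b=10$, and make each variable $\FALSE$ with probability $0.06$. Since $0.94<\sqrt{0.9}$, Lemma~\ref{lem:LLL} with $\xi=1/(dk)$ shows that the formula is satisfied with probability $e^{-O(n/k^2)}$. However, the permitted solutions have total probability at most $e^{-cn}$ for an absolute constant $c>0$. For fixed $\beta^*$ and large $k$, the impossibility claimed in that theorem does hold, by Theorem~\ref{thm:impossible}.
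\end{remark}

\end{document}
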